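\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bde}{\bm{\delta}}
\newcommand{\bka}{\bm{\kappa}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\elem}{\mathrm{elem}}
\DeclareMathOperator{\Vol}{Vol}
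\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\intt}{int}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}}

\title[The perimeter of a convex toric domain]{Newton polygons and the perimeter of a convex toric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cristofaro-Gardiner, Magill and McDuff proved that, for every four-dimensional convex toric domain, the error term in the Weyl law for the ECH and the elementary ECH capacities has liminf equal to minus half the affine perimeter. They deduced that the perimeter obstructs full fillings. We give a short proof of both theorems in their full generality. The capacities are bounded below by choosing one integrable complex structure and looking at the Newton polygon of an algebraic curve, so that no Reeb orbits, ECH indices or ECH groups have to be computed. The asymptotics then follow by completing a square and by rounding down, with no Diophantine approximation. The resulting proof of the filling obstruction does not use Seiberg--Witten theory.
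\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a {\bf convex region} we mean a compact convex set $\Om\subset\R^2_{\ge0}$ with nonempty interior. It may meet the axes in any way, or not at all. It determines the {\bf convex toric domain} $X_\Om=\Phi^{-1}(\Om)\subset\C^2$, where
\[
\Phi(\zeta_1,\zeta_2)=(\pi|\zeta_1|^2,\pi|\zeta_2|^2).
\]
We normalize volume by $\Vol(X)=\int_X\om^2$, so that $\Vol(X_\Om)=2\area(\Om)$. A segment parallel to a primitive vector $v\in\Z^2$ has {\bf affine length} equal to its Euclidean length divided by $|v|$. The {\bf perimeter} $\Per(X_\Om)=\Per(\Om)$ is the total affine length of the maximal segments of rational slope in $\p\Om$. For the projective plane $\CP^2(a)$ whose lines have area $a$, one sets $\Per=c_1\cdot[\om]=3a$.

This note gives a simpler proof of the main result of Cristofaro-Gardiner, Magill and McDuff \cite{CMM}: the perimeter can be read off from symplectic capacities, and therefore obstructs full fillings.

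\subsection{The perimeter and full fillings}

Write $\la X$ for $(X,\la\om)$. A {\bf full filling} of $X$ by $X'$ means that $\Vol(X')=\Vol(X)$ and that $\la X'$ embeds symplectically in $X$ for every $0<\la<1$.

\begin{thm}[{\cite[Thm.~1.1.1]{CMM}}]\label{thm:packing}
Suppose that $X$ is a convex toric domain or $\CP^2(a)$, and that it is fully filled by a disjoint union $X_{\Om_1}\sqcup\dots\sqcup X_{\Om_n}$ of convex toric domains. Then
\[
\Per(X)\le\sum_{i=1}^n\Per(X_{\Om_i}).
\]
\end{thm}

For instance, if $\Om$ is a round disc then $\Per(\Om)=0$, so no finite number of rescaled copies of $X_\Om$ can fully fill a ball or $\CP^2$. This is the failure of packing stability found in \cite{CMM}.

Behind Theorem~\ref{thm:packing} is a statement about the ECH capacities $c_k^{\ECH}$ of \cite{Hq} and the elementary ECH capacities $c_k^{\elem}$ of \cite{He}. With $c_k$ standing for either sequence, put
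\[
e_k(X)=c_k(X)-\sqrt{2k\Vol(X)}.
\]

\begin{thm}[{\cite[Thm.~1.2.5]{CMM}}]\label{thm:per}
For every convex region $\Om$, and for both sequences of capacities,
\[
\liminf_{k\to\infty}e_k(X_\Om)=-\tfrac12\Per(\Om).
\]
\end{thm}

Before \cite{CMM}, Hutchings \cite{Hr} and Wormleighton \cite{W2} had obtained results of both kinds for several classes of regions containing a neighborhood of the origin. The elementary capacities are what make the target $\CP^2$ accessible, since the ECH capacities of closed manifolds are now known to be infinite \cite{Bei}. The other results of \cite{CMM}, on infinite staircases and on embeddings of concave domains, are neither used nor reproved here.

\subsection{The method, and earlier work}\label{ss:method}

In \S\ref{sec:weights} we attach to $\Om$ a summable sequence of nonnegative weights $(b_0;b_1,b_2,\dots)$. Both theorems come from the following formula.

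\begin{prop}\label{prop:formula}
For every convex region $\Om$ and every $k\ge1$, both $c_k^{\ECH}(X_\Om)$ and $c_k^{\elem}(X_\Om)$ are equal to
\[
w_k(\Om):=\inf\Bigl\{\,b_0d_0-\sum_{j\ge1}b_jd_j\ \Bigm|\ d_0^2+3d_0-\sum_{j\ge1}(d_j^2+d_j)\ge2k\Bigr\},
\]
where $(d_0;d_1,d_2,\dots)$ runs over the finitely supported sequences of nonnegative integers.
\end{prop}

The formula is due to \cite[Lem.~3.3.1, Prop.~3.4.1]{CMM}. We simplify both its proof and its use.

The difficult half of the formula is the lower bound. For $c_k^{\ECH}$, the proof in \cite{CMM} combines the formula of \cite[Thm.~1.11]{Hq}, which rests on a computation of the embedded contact homology of $T^3$, with the formula of \cite{Choi} for concave domains. For $c_k^{\elem}$ it needs a second argument, involving a Morse--Bott perturbation, the ECH index inequality, transversality, and an extension of Hutchings' ECH Index property. The computations for narrower classes of domains in \cite[\S5]{He} and \cite[\S4.9]{Hs} also go through the ECH index.

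We use instead the fact that $c_k^{\elem}$ is a supremum over almost complex structures, so that any single one gives a lower bound. We choose the complex structure of $(\C^*)^2$. Curves of finite area are then algebraic, their area is a mixed area, and a curve through $k$ suitable points has at least $k+1$ monomials in its equation. Since $c_k^{\elem}\le c_k^{\ECH}$, this one argument serves for both sequences.

For the asymptotics, \cite[\S5.1]{CMM} finds the values of $k$ that realize the liminf by Kronecker's theorem and a counting lemma. We observe that the weights need not be close to integers: the error made by rounding them down cancels to first order. For the opposite inequality, completing a square removes the need for the Weyl law and for the asymptotics of unions of balls in \cite[Lem.~3.8]{Hr}.

Several ideas are borrowed. Using an integrable structure on an embedded domain goes back to Gromov's nonsqueezing theorem \cite{Gro}, and the link between ECH capacities and divisors on toric surfaces is due to Wormleighton \cite{W1}. The upper bound by ball packing is the argument of \cite[App.~A]{CG}, also used in \cite{He,CMM}. The expression for the perimeter in terms of weights is credited to McDuff in \cite[Lem.~3.6]{Hr}. Weights indexed by a fixed tower of blowups, and their intersection pairing, appear in \cite{W2}. The use of the reverse Cauchy--Schwarz inequality, and the deduction of Theorem~\ref{thm:packing} from Theorem~\ref{thm:per}, follow \cite{CMM}. All of these steps are proved below. What we quote, apart from textbook facts, is listed in \S\ref{ss:prelim}: formal properties of the capacities, Traynor's embedding of a ball, and classical theorems of Bishop and Bernstein.

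\subsection{Organization}

Section~\ref{sec:weights} contains the planar geometry. Section~\ref{sec:cap} proves Proposition~\ref{prop:formula}, and Section~\ref{sec:asympt} deduces Theorems~\ref{thm:per} and~\ref{thm:packing}.

\section{Weights, areas and lengths}\label{sec:weights}

We define the usual weights by a formula that is linear in the support function. As a result, one lemma computes the area, the perimeter, mixed areas and numbers of lattice points.

\subsection{The weights}

In this section $K\subset\R^2$ is a nonempty compact convex set, possibly a segment or a point, with support function $h(u)=\max_{x\in K}\langle x,u\rangle$. For primitive $u\in\Z^2$, let $K^u$ be the face of $K$ on which $\langle x,u\rangle=h(u)$, and let $\ell_u(K)$ be its affine length. Set
\[
\Vol(K)=2\area(K),\qquad \Per(K)=\sum_u\ell_u(K).
\]
Thus if $K$ is a segment, its affine length is counted twice. Let $T(a)$ be the triangle with vertices $(0,0),(a,0),(0,a)$. An {\bf integral affine map} is an element of $GL_2(\Z)$ followed by a translation.

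Start with $F_0=\{(-1,0),(0,-1),(1,1)\}$. Any two cyclically adjacent vectors form a basis of $\Z^2$, and this remains true when the sum of an adjacent pair is inserted between them. Insert the sums of the three adjacent pairs, then those of the six resulting pairs, and so on, one vector at a time. This gives sets
\[
F_j=F_{j-1}\cup\{u_j+v_j\},\qquad u_j,v_j\text{ adjacent in }F_{j-1},
\]
which do not depend on $K$. By the Euclidean algorithm, every primitive vector lies in some $F_j$. The {\bf weights} $\bb(K)=(b_0;b_1,b_2,\dots)$ are
\[
b_0=\sum_{u\in F_0}h(u),\qquad b_j=h(u_j)+h(v_j)-h(u_j+v_j)\quad(j\ge1).
\]
We do not reorder them or discard zeros. They are nonnegative because $h$ is subadditive. They are integers if $K$ is a {\bf lattice polygon}, by which we mean the convex hull of a nonempty finite subset of $\Z^2$. Since support functions add under Minkowski sum, $\bb(K+L)=\bb(K)+\bb(L)$.

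For absolutely summable sequences $\bx,\by$ write
\[
\bx\cdot\by=x_0y_0-\sum_{j\ge1}x_jy_j,\qquad \per(\bx)=3x_0-\sum_{j\ge1}x_j .
\]

\begin{lemma}\label{lem:cut} Let $\bb=\bb(K)$.
\begin{itemize}
\item[{\rm(i)}] $K$ lies in a translate $K_0$ of $T(b_0)$ and meets its three sides. The complement $K_0\smallsetminus K$ is a disjoint union of sets $\Delta_j$, $j\ge1$, where $\Delta_j$ is the image of $\{s,t\ge0,\ s+t<b_j\}$ under an integral affine map.
\item[{\rm(ii)}] The sequence $\bb$ is summable, $\Vol(K)=\bb\cdot\bb$, and $\Per(K)=\per(\bb)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_j=\{x\mid\langle x,u\rangle\le h(u)\text{ for all }u\in F_j\}$ and $\Delta_j=K_{j-1}\smallsetminus K_j$. Then $K_0$ is as described, and the $K_j$ decrease to $K$ because rational directions are dense.

Fix $j\ge1$, write $u=u_j$, $v=v_j$, and use the integral affine coordinates
\[
s=h(u)-\langle x,u\rangle,\qquad t=h(v)-\langle x,v\rangle .
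\]
Then $K_{j-1}$ lies in the quadrant $\{s,t\ge0\}$, and $K_j=K_{j-1}\cap\{s+t\ge b_j\}$. The corner $o$ of the quadrant belongs to $K_{j-1}$. Indeed, any $w\in F_{j-1}$ equals $\alpha u+\beta v$ with $\alpha,\beta$ not both positive. If, say, $\beta\le0$, then for $x\in K^u$ we have
\[
\langle o,w\rangle=\alpha h(u)+\beta h(v)\le\langle x,w\rangle\le h(w).
\]
Moreover $K$ contains a point on each edge of the quadrant, and $s+t\ge b_j$ at these points. By convexity, $\Delta_j=\{s,t\ge0,\ s+t<b_j\}$. This proves (i).

Removing $\Delta_j$ lowers $\Vol$ by $b_j^2$. It shortens two faces by $b_j$ each and creates a face of affine length $b_j$. Hence
\[
\Vol(K_n)=b_0^2-\sum_{j=1}^nb_j^2,\qquad 0\le\Per(K_n)=3b_0-\sum_{j=1}^nb_j .
\]
Clearly $\Vol(K_n)\to\Vol(K)$. Once $u\in F_n$, the segments $K_n^u$ decrease to $K^u$, so $\ell_u(K_n)\to\ell_u(K)$ for each $u$. The vectors with $|u|>R$ contribute at most $E/R$ to $\Per(K_n)$ and to $\Per(K)$, where $E$ is the Euclidean perimeter of $K_0$, since $E$ bounds the Euclidean perimeter of any convex subset of $K_0$. Therefore $\Per(K_n)\to\Per(K)$, which proves (ii).
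\end{proof}

\subsection{Mixed areas and lattice points}

The {\bf mixed area} is
\[
\MA(K,L)=\area(K+L)-\area(K)-\area(L).
\]
In each argument it is translation invariant, homogeneous of degree one, and monotone under inclusion \cite[\S5.1]{Sch}. Let $\Dd$ be the set of finitely supported sequences of nonnegative integers, and for $\bd\in\Dd$ define the even integer
\[
I(\bd)=\bd\cdot\bd+\per(\bd)=d_0^2+3d_0-\sum_{j\ge1}(d_j^2+d_j).
\]
In this notation, $w_k(\Om)=\inf\{\bb(\Om)\cdot\bd\mid\bd\in\Dd,\ I(\bd)\ge2k\}$.

\begin{cor}\label{cor:mixed}
If a lattice polygon $P$ contains at least $k+1$ lattice points, then $\MA(\Om,P)\ge w_k(\Om)$ for every convex region $\Om$.
\end{cor}

\begin{proof}
The sequence $\bd=\bb(P)$ is integral and summable, so it lies in $\Dd$. Lemma~\ref{lem:cut}(ii) and the additivity of the weights give $\MA(\Om,P)=\bb(\Om)\cdot\bd$. Pick's formula, which with our conventions also holds for segments and points, gives
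\[
I(\bd)=\Vol(P)+\Per(P)=2\bigl(\#(P\cap\Z^2)-1\bigr)\ge2k.\qedhere
\]
\end{proof}

\section{ECH capacities and algebraic curves}\label{sec:cap}

After stating the results that we quote, we prove the key lower bound in \S\ref{ss:Newton}. Proposition~\ref{prop:formula} follows in \S\ref{ss:formula}.

\subsection{Preliminaries}\label{ss:prelim}

The following properties are established in \cite{Hq} and \cite[Thms.~4.1, 6.1]{He}. The first three hold for both sequences.

\begin{itemize}
\item {\bf(Monotonicity and scaling)} If $X$ embeds symplectically in $X'$ then $c_k(X)\le c_k(X')$. Also $c_k(\la X)=\la c_k(X)$ for $\la>0$.
\item {\bf(Disjoint union)} $c_k(X_1\sqcup\dots\sqcup X_n)\ge\sum_i c_{k_i}(X_i)$ whenever $\sum_i k_i\le k$.
\item {\bf(Ball)} The ball $B(a)=X_{T(a)}$ has $c_k(B(a))=da$, where $d\ge0$ is the integer with $d^2+d\le2k\le d^2+3d$.
\item {\bf(Projective plane)} $c_k^{\elem}(\CP^2(a))\le da$ if $2k=d^2+3d$. This is deduced from \cite{Gro} in the proof of \cite[Thm.~4.1]{He}.
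\item {\bf(Comparison)} $c_k^{\elem}\le c_k^{\ECH}$ for Liouville domains.
\end{itemize}

Here is the definition of $c_k^{\elem}$ from \cite[\S2]{He}. Let $Z$ be a Liouville domain with nondegenerate boundary, and let $\overline Z=Z\cup([0,\infty)\times\p Z)$ be its completion. Then
\[
c_k^{\elem}(Z)=\sup_{J,\;p_1,\dots,p_k}\ \inf_\psi\ \mathcal E(\psi).
\]
The points $p_r\in Z$ are distinct. The almost complex structure $J$ is cobordism-compatible: it is $\om$-compatible on $Z$, and on the end it is translation invariant and compatible with the contact form. The map $\psi$ is a $J$-holomorphic map from a possibly disconnected punctured compact Riemann surface to $\overline Z$. It is nonconstant on each component, passes through the $p_r$, and is asymptotic at the punctures to Reeb orbits of total action $\mathcal E(\psi)$. For a domain $X\subset\C^2$, the number $c_k^{\elem}(X)$ is the supremum of $c_k^{\elem}(Z)$ over all such $Z$ that embed in $X$. In particular, Comparison holds for $X_\Om$.

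Off the axes we use the coordinates $\zeta_j=\sqrt{\mu_j/\pi}\,e^{2\pi i\theta_j}$, in which $\Phi=(\mu_1,\mu_2)$ and $\om=\sum_j d\mu_j\wedge d\theta_j$. Integral affine maps of $\mu$ lift to symplectomorphisms of $\R^2\times T^2$. We need one embedding, from \cite{Tra}.

\begin{itemize}
\item {\bf(Traynor)} For $0<\la<1$, the ball $B(\la a)$ embeds symplectically in $\intt T(a)\times T^2$.
\end{itemize}

Finally we state three classical results. An {\bf analytic curve} in a complex manifold is a closed analytic subset of pure dimension one. The first two results are from \cite{Bis}; see also \cite[\S\S15.5, 16.1, 18.3]{Chi}. The third is from \cite{Ber}.

\begin{itemize}
\item {\bf(Bishop compactness)} In a K\"ahler manifold, a sequence of analytic curves of area at most $c$ has a subsequence that converges locally, as a sequence of closed sets, to a possibly empty analytic curve of area at most $c$.
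\item {\bf(Bishop extension)} If $H\subset\CP^N$ is a proper algebraic subset, then the closure of an analytic curve of finite area in $\CP^N\smallsetminus H$ is an analytic curve in $\CP^N$. By Chow's theorem it is algebraic.
\item {\bf(Bernstein)} Let $f,g$ be nonzero Laurent polynomials in two variables, with Newton polygons $P,Q$. For primitive $u\in\Z^2$, let $f^u,g^u$ consist of the terms with exponents in $P^u,Q^u$. If no pair $f^u,g^u$ has a common zero in $(\C^*)^2$, then $f,g$ have exactly $\MA(P,Q)$ common zeros in $(\C^*)^2$, counted with multiplicity.
\end{itemize}

\subsection{The lower bound}\label{ss:Newton}

\begin{prop}\label{prop:Newton}
Let $Q\subset\R^2_{>0}$ be a convex polygon with rational vertices and nonempty interior. Let $k\ge1$ and $c>c_k^{\elem}(X_Q)$. Then there is a lattice polygon $P$ with at least $k+1$ lattice points such that $\MA(Q,P)\le c$.
\end{prop}

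\begin{proof}
After scaling $Q$ and $c$ by the same factor, we may assume that $Q$ is a lattice polygon containing a unit lattice square. Put $S=Q\cap\Z^2$ and $N=\#S-1$.

\step{1}{The manifold $W=\Phi^{-1}(\intt Q)$ is symplectomorphic to a projectively embedded $(\C^*)^2$.}

Consider
\[
\iota:(\C^*)^2\to\CP^N,\qquad \iota(z)=[\,z^m\,]_{m\in S}.
\]
Since $z_1$ and $z_2$ are ratios of coordinates of $\iota(z)$, this is a closed embedding into $\CP^N\smallsetminus H$, where $H$ is the union of the coordinate hyperplanes. Give $\CP^N$ the Fubini--Study form for which lines have area $1$. Writing $z_j=\exp(\rho_j/2+2\pi i\theta_j)$ and $\phi(\rho)=\log\sum_{m\in S}e^{\langle m,\rho\rangle}$, we have
\[
\iota^*\om_{FS}=\frac{i}{2\pi}\p\bar\p\phi=\sum_jd\mu_j\wedge d\theta_j,\qquad\text{where }\mu=\nabla\phi(\rho).
\]
The moment map $\nabla\phi$ is a diffeomorphism from $\R^2$ onto $\intt Q$; see \cite[\S4.2]{Ful}. So we may identify $(W,\om)$ with the K\"ahler manifold $((\C^*)^2,\iota^*\om_{FS})$.

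\step{2}{There is an analytic curve $C\subset(\C^*)^2$ of area at most $c$ that contains the points $p_r=(2^r,3^r)$, $1\le r\le k$.}

Let $U$ be a relatively compact open subset of $W$ containing the $p_r$. Choose a convex region $Q'\subset\intt Q$ with smooth boundary whose interior contains $\Phi(\overline U)$. For $q\in\intt Q'$, the form $\alpha=\sum_j(\mu_j-q_j)\,d\theta_j$ makes $X_{Q'}$ a Liouville domain. A generic small perturbation of its boundary gives a nondegenerate Liouville domain $Z\subset W$ with $\overline U\subset\intt Z$. Choose a cobordism-compatible $J$ on $\overline Z$ that agrees on $U$ with the complex structure of $(\C^*)^2$.

Since $c_k^{\elem}(Z)<c$, there is a $J$-holomorphic $\psi$ through the $p_r$ with $\mathcal E(\psi)<c$. By Stokes' theorem,
\[
\mathcal E(\psi)=\int_{\psi^{-1}(Z)}\psi^*\om+\int_{\psi^{-1}((0,\infty)\times\p Z)}\psi^*d(\alpha|_{\p Z}),
\]
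and both integrands are nonnegative. The restriction $\psi^{-1}(U)\to U$ is proper and holomorphic. Its image is therefore an analytic curve in $U$, which contains the $p_r$ and has area less than $c$.

Now let $U$ run through an exhaustion of $W$. Bishop compactness and a diagonal argument produce $C$.

\step{3}{The curve $C$ is algebraic, and its Newton polygon has the required properties.}

By Bishop extension, the closure $\Gamma$ of $\iota(C)$ in $\CP^N$ is an algebraic curve. Its degree equals its area, and so is at most $c$. Hence $C=\iota^{-1}(\Gamma)$ is the zero set of a nonzero squarefree Laurent polynomial $f=\sum_m a_mz^m$. Let $P$ be the Newton polygon of $f$.

The equations $f(p_r)=0$ read
\[
\sum_ma_m\,(2^{m_1}3^{m_2})^r=0,\qquad 1\le r\le k.
\]
The numbers $2^{m_1}3^{m_2}$ are distinct and nonzero. By the Vandermonde determinant, at least $k+1$ of the $a_m$ must be nonzero.\footnote{This choice of points is familiar from sparse polynomial interpolation \cite{BT}.} Thus $P$ contains at least $k+1$ lattice points.

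A generic hyperplane meets $\Gamma$ transversally in $\deg\Gamma$ smooth points, all of them in $\iota(C)$. These points correspond to the common zeros, all simple, of $f$ and a generic polynomial $g=\sum_{m\in S}g_mz^m$. The pair $f,g$ satisfies Bernstein's hypothesis. Indeed, if $Q^u$ is a vertex then $g^u$ is a monomial. If $Q^u$ is one of the finitely many edges then, up to monomial factors, $f^u$ and $g^u$ are polynomials in the same single variable, and the generic $g^u$ does not vanish at the roots of $f^u$. We conclude that $\MA(Q,P)=\deg\Gamma\le c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:formula}}\label{ss:formula}

Write $\bb=\bb(\Om)$.

\step{1}{$c_k(X_\Om)\le w_k(\Om)$ for both sequences.}

Fix $\eps>0$ and $0<\la<1$. If $\Om$ misses the axis $\{\mu_j=0\}$, then translating it in the $\mu_j$ direction without reaching that axis does not change $X_\Om$ up to symplectomorphism. The triangle of Lemma~\ref{lem:cut}(i) has its right angle at $(\min_\Om\mu_1,\min_\Om\mu_2)$. We may therefore assume that this triangle lies in $T(b_0+\eps)$.

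Let $\bd\in\Dd$ satisfy $I(\bd)\ge2k$. The interiors of the $\Delta_j$ miss the axes, $\Om$, and each other. Traynor's embedding thus gives a symplectic embedding
\[
X_\Om\sqcup\bigsqcup_{j\ge1,\ b_jd_j\ne0}B(\la b_j)\longrightarrow B(b_0+2\eps).
\]
Put $k_j=(d_j^2+d_j)/2$ for $j\ge1$, so that $k+\sum_j k_j\le(d_0^2+3d_0)/2$. The Monotonicity, Disjoint union and Ball properties give
\[
c_k(X_\Om)+\la\sum_{j\ge1}b_jd_j\le(b_0+2\eps)\,d_0 .
\]
Letting $\eps\to0$ and $\la\to1$, we obtain $c_k(X_\Om)\le\bb\cdot\bd$.

\step{2}{$w_k(\Om)\le c_k^{\elem}(X_\Om)$.}

Let $c>c_k^{\elem}(X_\Om)$ and $0<\la<1$. Shrink $\Om$ by the factor $\la$ about an interior point to obtain $\Om'$, and choose a convex polygon $Q$ with rational vertices such that $\Om'\subset Q\subset\intt\Om$. Then $c>c_k^{\elem}(X_Q)$. With $P$ as in Proposition~\ref{prop:Newton}, Corollary~\ref{cor:mixed} gives
\[
c\ \ge\ \MA(Q,P)\ \ge\ \MA(\Om',P)\ =\ \la\MA(\Om,P)\ \ge\ \la\, w_k(\Om).
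\]
Now let $\la\to1$ and $c\to c_k^{\elem}(X_\Om)$.

\medskip
The two steps show that $c_k^{\elem}(X_\Om)=w_k(\Om)$. Comparison and Step 1 then show that $c_k^{\ECH}(X_\Om)=w_k(\Om)$ as well. \qed

\section{The subleading asymptotics}\label{sec:asympt}

What remains is a computation with the form $\bx\cdot\by$. We use the reverse Cauchy--Schwarz inequality: if $x_0$, $y_0$, $\bx\cdot\bx$ and $\by\cdot\by$ are nonnegative, then
\[
\bx\cdot\by\ge\sqrt{(\bx\cdot\bx)(\by\cdot\by)}.
\]
To see this, let $\xi,\eta$ be the $\ell^2$ norms of $(x_j)_{j\ge1}$ and $(y_j)_{j\ge1}$. The ordinary Cauchy--Schwarz inequality gives $\xi\eta\ge\sum_{j\ge1}x_jy_j$ and
\[
x_0y_0=\sqrt{\bx\cdot\bx+\xi^2}\,\sqrt{\by\cdot\by+\eta^2}\ge\sqrt{(\bx\cdot\bx)(\by\cdot\by)}+\xi\eta .
\]

\subsection{Proof of Theorem~\ref{thm:per}}

Let $\bb=\bb(\Om)$. By Lemma~\ref{lem:cut}, we have $V:=\Vol(X_\Om)=\bb\cdot\bb>0$ and $\Per(\Om)=\per(\bb)$. By Proposition~\ref{prop:formula}, $e_k=w_k(\Om)-\sqrt{2kV}$ for both sequences.

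\step{1}{$\liminf_k e_k\ge-\frac12\per(\bb)$.}

Fix $n$, and let $\bka=\frac12(3;1,\dots,1,0,0,\dots)$, with $n$ ones. Then $\bka\cdot\bka\ge-n$, and $2\bka\cdot\bd\ge\per(\bd)$ for all $\bd\in\Dd$. So if $I(\bd)\ge2k\ge n$, then
\[
(\bd+\bka)\cdot(\bd+\bka)\ge I(\bd)-n\ge2k-n\ge0,
\]
and the reverse Cauchy--Schwarz inequality gives $\bb\cdot(\bd+\bka)\ge\sqrt{(2k-n)V}$. Hence
\[
w_k(\Om)\ge\sqrt{(2k-n)V}-\bb\cdot\bka .
\]
It follows that $\liminf_ke_k\ge-\bb\cdot\bka=-\frac12\bigl(3b_0-\sum_{j=1}^nb_j\bigr)$. Now let $n\to\infty$.

\step{2}{$\liminf_k e_k\le-\frac12\per(\bb)$.}

For large $t>0$, define $\bd\in\Dd$ by $d_j=\lfloor tb_j\rfloor$ for all $j\ge0$, and write $\bd=t\bb-\bde$. Then $0\le\delta_j\le\min(1,tb_j)$. Since $\bb$ is summable, $\sigma:=\bb\cdot\bde$ is bounded independently of $t$, and dominated convergence gives
\[
\frac1t\sum_{j\ge0}\delta_j\le\sum_{j\ge0}\min(1/t,b_j)\longrightarrow0\qquad(t\to\infty).
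\]
Thus $\per(\bde)$ and $\bde\cdot\bde$ are both $o(t)$. Define the integer $k=k(t)$ by
\[
2k=I(\bd)=t^2V+t\bigl(\per(\bb)-2\sigma\bigr)+o(t).
\]
Then $k\to\infty$ as $t\to\infty$, and
\[
\sqrt{2kV}=tV-\sigma+\tfrac12\per(\bb)+o(1),\qquad w_k(\Om)\le\bb\cdot\bd=tV-\sigma .
\]
The rounding error $\sigma$ cancels, leaving $e_{k(t)}\le-\frac12\per(\bb)+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:packing}}

Take $c_k=c_k^{\elem}$. Put $V_i=\Vol(X_{\Om_i})$, so that $V:=\Vol(X)=\sum_iV_i$, and let $k_i=\lfloor kV_i/V\rfloor$. Applying Monotonicity, scaling and Disjoint union to the given embeddings, and letting $\la\to1$, we get
\[
c_k(X)\ge\sum_ic_{k_i}(X_{\Om_i}).
\]
As $k\to\infty$, each $k_i\to\infty$ and $\sum_i\sqrt{2k_iV_i}=\sqrt{2kV}+o(1)$. Therefore Theorem~\ref{thm:per} gives
\[
\liminf_ke_k(X)\ge-\frac12\sum_i\Per(X_{\Om_i}).
\]
It remains to check that $\liminf_ke_k(X)\le-\frac12\Per(X)$. For a convex toric domain this is Theorem~\ref{thm:per} again. For $X=\CP^2(a)$ and $2k=d^2+3d$, the Projective plane property gives
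\[
e_k(X)\le a\bigl(d-\sqrt{d^2+3d}\,\bigr),
\]
and the right side tends to $-\frac32a=-\frac12\Per(X)$. \qed

\medskip
Only the statements about $c_k^{\elem}$ were needed for Theorem~\ref{thm:packing}, and these were proved without Comparison. This proof of the filling obstruction is therefore independent of embedded contact homology and of Seiberg--Witten theory.

\end{document}
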